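\documentclass[leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\tc}{\mathbf{TC}}
\newcommand{\cat}{\mathbf{cat}}
\newcommand{\rk}{\mathbf{wrk}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\fw}{\operatorname{w}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ov}{\overline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[Category and complexity of one-dimensional Peano continua]{A Short Computation of the Category and Topological Complexity of One-Dimensional Peano Continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Brazas and Pave\v si\'c that express the Lusternik-Schnirelmann category and the topological complexity of a $\fw$-stable one-dimensional Peano continuum through its wildness rank $n$. In place of the structure theory of such continua, we cut the space at a sequence of points approaching the wild set. The method also decides the case that they left open: if the last non-empty iterated wild set contains exactly one simple closed curve, then the topological complexity is $2n-1$.
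\end{abstract}

\maketitle

%=====================================================================
\section{Introduction}
%=====================================================================

How many continuous rules are needed to navigate a one-dimensional space with arbitrarily small loops? Farber's topological complexity $\tc(X)$ counts such rules \cite{Farber1}, and the Lusternik-Schnirelmann category $\cat(X)$ does so when the destination is fixed. For a graph these numbers are at most $2$ and $1$ respectively. Small essential loops make both infinite if the domains of the rules have to be open. Brazas and Pave\v si\'c \cite{BP} therefore take the domains to be the strata of a closed filtration. We use their definitions, which are recalled in Section \ref{sec:distance}.

Their results are stated in terms of the \emph{wild set} $\fw(X)$. This is the closed set of those $x\in X$ all of whose neighborhoods contain loops that are not null-homotopic in $X$. Put $\fw^0(X)=X$ and $\fw^{k+1}(X)=\fw(\fw^k(X))$. The space $X$ is \emph{$\fw$-stable} when all of these sets are locally path-connected, and its \emph{wildness rank} $\rk(X)$ is the first $n$ with $\fw^n(X)=\emptyset$. We prove the following two theorems.

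\begin{theorem}\label{thmcat}
For a $\fw$-stable one-dimensional Peano continuum $X$ of finite wildness rank $n$,
\[\cat(X)=\begin{cases} n-1 & \text{if there is no simple closed curve in }\fw^{n-1}(X),\\
n & \text{if there is at least one.}\end{cases}\]
\end{theorem}

\begin{theorem}\label{thmtc}
For a $\fw$-stable one-dimensional Peano continuum $X$ of finite wildness rank $n$,
\[\tc(X)=\begin{cases} 2n-2 & \text{if there is no simple closed curve in }\fw^{n-1}(X),\\
2n-1 & \text{if there is exactly one,}\\
2n & \text{if there are at least two.}\end{cases}\]
\end{theorem}

These are Theorems 1.1 and 1.2 of \cite{BP}, with one improvement. In the middle case of Theorem \ref{thmtc}, Brazas and Pave\v si\'c show that $\tc(X)\in\{2n-1,2n\}$. They conjecture the value $2n-1$ and confirm it in examples.

The proof in \cite{BP} is the only earlier one known to us. Its upper bounds rest on a decomposition of $X$ into its wild set, dendrites and arcs \cite[Theorem 3.10]{BP}, drawn from the work of Meilstrup \cite{Meilstrup}, Eda \cite{Eda} and Conner--Meilstrup \cite{CM}. Our main observation is that no such decomposition is needed. Away from its wild set, $X$ is locally a dendrite, so a sequence of points approaching $\fw(X)$ cuts $X\setminus\fw(X)$ into pieces that lie in dendrites. These points can then be pushed into $\fw(X)$ along short paths. The paths may cross one another freely, so no care is required in choosing them.

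We pass from $\cat$ to $\tc$ by the triangle inequality for the homotopic distance of Mac\'ias-Virg\'os and Mosquera-Lois \cite{MM}, adapted to closed filtrations. Comparing the identity of $X$ with a constant map gives the upper bounds of \cite{BP}. Comparing it with a retraction onto a circle gives the conjectured value. For the lower bounds we keep the inductive step of \cite{BP}, and replace the appeal to graph retracts and relative cup-length estimates by a degree argument on a torus. Beyond elementary topology, we use only the textbook facts listed at the start of Section \ref{sec:wild}. No result of \cite{BP} is assumed.

Section \ref{sec:distance} sets up the homotopic distance, and Section \ref{sec:wild} contains the cutting argument. We prove Theorem \ref{thmcat} in Section \ref{sec:cat} and Theorem \ref{thmtc} in Section \ref{sec:tc}.

%=====================================================================
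\section{Closed filtrations and homotopic distance}\label{sec:distance}
%=====================================================================

All spaces are metrizable. Given maps $f,g\colon Z\to X$ and $A\subseteq Z$, we write ``$f\simeq g$ on $A$'' if $f|_A$ and $g|_A$ are homotopic as maps into $X$. This property passes to subsets of $A$. It holds on $A$ whenever it holds on each member of a partition of $A$ into relatively open sets. We say that $A$ \emph{deforms into} $B\subseteq Z$ if the inclusion $A\to Z$ is homotopic to a map with image in $B$, and that $A$ is \emph{categorical} in $Z$ if it deforms into a point.

\begin{definition}
The \emph{homotopic distance} $\D_A(f,g)$ is the least $m\geq 0$ for which there are closed subsets
\[\emptyset=F_{-1}\subseteq F_0\subseteq\dots\subseteq F_m=A\]
of $A$ such that $f\simeq g$ on each \emph{stratum} $F_j\setminus F_{j-1}$. It is $\infty$ if there is no such $m$. We omit the subscript when $A=Z$.
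\end{definition}

For a path-connected space $X$, the invariants of \cite{BP} are by definition
\[\cat(X)=\D(\id,c)\qquad\text{and}\qquad\tc(X)=\D(p_1,p_2),\]
where $c\colon X\to X$ is any constant map and $p_1,p_2\colon X\times X\to X$ are the projections.

The open-cover versions of the following properties are in \cite{MM}. The proof of (3) is the usual proof of the product inequality for category (see \cite{Fox} and \cite[Theorem 2.3]{BP}).

\begin{lemma}\label{distlemma}
Let $f,g,h\colon Z\to X$ be maps and let $A,B\subseteq Z$.
\begin{enumerate}
\item If $\varphi\colon Z'\to Z$ is homotopic to a map with image in $B$, then $\D(f\varphi,g\varphi)\leq \D_B(f,g)$. In particular, $\D_A(f,g)\leq\D_B(f,g)$ if $A$ deforms into $B$.
\item If $Y$ is closed in $A$ and $f\simeq g$ on $A\setminus Y$, then $\D_A(f,g)\leq\D_Y(f,g)+1$.
\item $\D(f,h)\leq\D(f,g)+\D(g,h)$.
\end{enumerate}
\end{lemma}

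\begin{proof}
For (1), let $\varphi\simeq\psi$ with $\psi(Z')\subseteq B$, and pull back a filtration of $B$ by $\psi$. On each new stratum, $f\varphi\simeq f\psi\simeq g\psi\simeq g\varphi$. For (2), append $A$ to a filtration of $Y$.

For (3), take filtrations of $Z$ for $(f,g)$ and for $(g,h)$. Let $i(z)$ and $j(z)$ be the indices of the strata containing $z$. Since the filtrations are closed, every $z$ has a neighborhood on which $i\geq i(z)$ and $j\geq j(z)$. Hence the sets $\{i+j\leq k\}$ form a closed filtration, and both $i$ and $j$ are locally constant on its stratum $\{i+j=k\}$. This stratum is thus partitioned into relatively open sets on which $i$ and $j$ are constant, and $f\simeq g\simeq h$ on each of them.
\end{proof}

%=====================================================================
\section{Wild sets and a cutting lemma}\label{sec:wild}
%=====================================================================

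A \emph{Peano continuum} is a compact, connected, locally path-connected metrizable space. A \emph{dendrite} is a Peano continuum, possibly a point, without simple closed curves. We use the following classical facts.

\begin{enumerate}
\item[(F1)] Continuous images of Peano continua are Peano continua, and two distinct points joined by a path are joined by an arc in its image. Each point of a Peano continuum has arbitrarily small neighborhoods that are Peano continua \cite[Chapter VIII]{Nadler}.
\item[(F2)] A dendrite has a basis of open sets with finite boundary \cite[\S51, VI]{Kuratowski}. It is an absolute retract \cite[Chapter V]{Borsuk}, so it strongly deformation retracts onto each of its points.
\item[(F3)] If $X$ is compact and $\dim X\leq 1$, then every map from a closed subset of $X$ to $S^1$ extends over $X$ \cite[Theorem VI 4]{HW}.
\end{enumerate}

A compact, locally path-connected metric space is a finite disjoint union of Peano continua. By the Lebesgue number lemma it is also \emph{uniformly locally path-connected}: for each $\epsilon>0$ there is $\delta>0$ such that points less than $\delta$ apart are joined by a path of diameter less than $\epsilon$.

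For the rest of the paper, $X$ is a one-dimensional Peano continuum with a metric $d\leq 1$.

\begin{lemma}\label{curvelemma}
Every simple closed curve $C\subseteq X$ is a retract of $X$, and so is not categorical in $X$. A point $x$ of a subspace $A\subseteq X$ lies in $\fw(A)$ if and only if each neighborhood of $x$ in $A$ contains a simple closed curve.
\end{lemma}

\begin{proof}
By (F3), the identity of $C$ extends to a map $X\to C$. Thus a simple closed curve in $A$ is essential in $X$, and hence in $A$. Conversely, if a set contains no simple closed curve, then the image of any loop in it is a dendrite by (F1), and the loop is null-homotopic by (F2).
\end{proof}

The next lemma is our substitute for the structure theory. Its cover is modeled on those used in extension theorems \cite{Dugundji}. Pushing a zero-dimensional set through a Peano continuum also underlies Srinivasan's bound for the category defined by arbitrary covers \cite{Srinivasan}.

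\begin{lemma}[Cutting Lemma]\label{cutlemma}
Let $A\subseteq X$ be closed and locally path-connected, and let $B$ be a non-empty closed set with $\fw(A)\subseteq B\subseteq A$. Then there is a closed set $Y\subseteq A$ such that $A\setminus Y$ is categorical in $X$ and $Y$ deforms into $B$ within $X$.
\end{lemma}

\begin{proof}
Call an open subset of $A$ \emph{tame} if it lies in a dendrite in $A$ and has finite boundary in $A$. By Lemma \ref{curvelemma} and (F1), each $x\in A\setminus B$ has a neighborhood in $A$ that is a dendrite. Applying (F2) within the interior of this dendrite shows that $x$ has arbitrarily small tame neighborhoods.

For each $k\geq 0$, cover the compact set $\{x\in A\mid 2^{-k-1}\leq d(x,B)\leq 2^{-k}\}$ by finitely many tame sets whose closures lie in $\{x\in A\mid 0<d(x,B)<2^{-k+1}\}$. Together, the chosen sets cover $A\setminus B$. Let $S=\{s_1,s_2,\dots\}$ be the union of their boundaries in $A$. Then $S\cap B=\emptyset$, and either $S$ is finite or $d(s_i,B)\to 0$. Hence $Y=B\cup S$ is closed, and each $s_i$ is isolated in $Y$.

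A component of $A\setminus Y$ meets one of the chosen sets and misses its boundary, so it lies in that set. It therefore lies in a dendrite and is categorical in $X$. These components are open in $A$, and $X$ is path-connected, so $A\setminus Y$ is categorical in $X$.

Since $X$ is path-connected and uniformly locally path-connected, there are paths $\gamma_i$ in $X$ from $s_i$ to $B$, with $\diam\gamma_i\to 0$ if $S$ is infinite. Keep $B$ fixed and move each $s_i$ along $\gamma_i$. This deformation of $Y$ into $B$ is continuous, being the uniform limit of the homotopies that move only $s_1,\dots,s_i$.
\end{proof}

\begin{corollary}\label{cutcor}
For $A$ and $B$ as in Lemma \ref{cutlemma} and any map $f\colon X\to X$, we have $\D_A(\id,f)\leq\D_B(\id,f)+1$.
\end{corollary}

\begin{proof}
Both maps are null-homotopic on the categorical set $A\setminus Y$, so $\id\simeq f$ there. Parts (2) and (1) of Lemma \ref{distlemma} give $\D_A(\id,f)\leq\D_Y(\id,f)+1\leq\D_B(\id,f)+1$.
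\end{proof}

%=====================================================================
\section{Wildness rank and LS-category}\label{sec:cat}
%=====================================================================

From now on, $X$ is also $\fw$-stable with $\rk(X)=n<\infty$, and $W=\fw^{n-1}(X)$. Thus $W\neq\emptyset$ and $\fw(W)=\emptyset$. Applying Corollary \ref{cutcor} to $A=\fw^{k-1}(X)$ and $B=\fw^k(X)$ for $1\leq k\leq n-1$, we obtain
\begin{equation}\label{upper}
\D(\id,f)\leq n-1+\D_W(\id,f)\qquad\text{for every map }f\colon X\to X.
\end{equation}

To treat the lower bounds for both invariants at once, put
\[\tau(A,B)=\D_{A\times B}(p_1,p_2)\]
for non-empty $A,B\subseteq X$. This number is symmetric in $A$ and $B$ and monotone under inclusion. Moreover, $\tau(X,X)=\tc(X)$, and $\tau(A,\{x_0\})=\D_A(\id,c)$ for the constant map $c$ with value $x_0$. The following argument is that of \cite[Lemmas 5.2 and 5.3]{BP}.

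\begin{lemma}\label{steplemma}
Let $A,B\subseteq X$ be non-empty.
\begin{enumerate}
\item If $A$ contains a simple closed curve, then $\tau(A,B)\geq 1$.
\item If $\fw(A)\neq\emptyset$, then $\tau(A,B)\geq\tau(\fw(A),B)+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
No stratum contains a set $C\times\{y\}$ with $C$ a simple closed curve, because on such a set $p_2$ is constant while $p_1$ is essential by Lemma \ref{curvelemma}. This proves (1).

For (2), let $F_0\subseteq\dots\subseteq F_m=A\times B$ realize $m=\tau(A,B)<\infty$. The top stratum is open in $A\times B$. If it contained a point $(x,y)$ with $x\in\fw(A)$, then by Lemma \ref{curvelemma} it would contain some $C\times\{y\}$. Hence the non-empty set $\fw(A)\times B$ lies in $F_{m-1}$, and so $\tau(\fw(A),B)\leq m-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmcat}]
Let $c$ be the constant map with value $x_0\in W$. Inequality \eqref{upper}, together with $n-1$ applications of Lemma \ref{steplemma}(2) with $B=\{x_0\}$, gives
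\[\cat(X)=n-1+\D_W(\id,c).\]
If $W$ contains no simple closed curve, then it is a finite disjoint union of dendrites, and $\D_W(\id,c)=0$. Otherwise $\D_W(\id,c)\geq 1$ by Lemma \ref{steplemma}(1), while Corollary \ref{cutcor} with $A=W$ and $B=\{x_0\}$ gives $\D_W(\id,c)\leq 1$.
\end{proof}

%=====================================================================
\section{Wildness rank and topological complexity}\label{sec:tc}
%=====================================================================

We need one lemma about two curves and one about a single curve. The first is an elementary form of Farber's zero-divisor estimate for graphs \cite[Proposition 4.42]{Farber2008}, and takes the place of \cite[Proposition 5.1]{BP}.

\begin{lemma}\label{twocurves}
If $C_1,C_2\subseteq X$ are distinct simple closed curves, then $\tau(C_1,C_2)\geq 2$.
\end{lemma}

\begin{proof}
Neither curve contains the other, so some open arc of $C_1$ misses $C_2$. Collapse the rest of $C_1\cup C_2$ to a point and extend by (F3). This gives a map $u\colon X\to S^1$ that has degree $\pm1$ on $C_1$ and is constant on $C_2$. Define $v\colon X\to S^1$ in the same way with the curves exchanged. On the torus $T=C_1\times C_2$, let $a=up_1$ and $b=vp_2$. The map $(a,b)\colon T\to S^1\times S^1$ has degree $\pm 1$.

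Suppose that $p_1\simeq p_2$ on a closed set $F\subseteq T$ and also on $T\setminus F$. Since $up_2$ and $vp_1$ are constant on $T$, both $a$ and $b$ are null-homotopic on $F$ and on $T\setminus F$. Thus $a=e^{i\theta}$ on $F$ for a continuous real function $\theta$, which extends over $T$ by Tietze's theorem. The map $a'=ae^{-i\theta}$ is homotopic to $a$ and equals $1$ on $F$. The compact set $K=\{a'=-1\}$ lies in $T\setminus F$, so in the same way $b$ is homotopic to a map $b'$ that equals $1$ on $K$. Now $(a',b')$ omits the point $(-1,-1)$ and so has degree $0$, a contradiction.
\end{proof}

The second lemma is used only to improve on the result of \cite{BP}. It is a known fact (compare \cite{CM}), and we include a direct proof.

\begin{lemma}\label{onecurve}
If $W$ contains exactly one simple closed curve $C$, then $W$ deforms into $C$ within $X$.
\end{lemma}

\begin{proof}
Let $P$ be the component of $W$ containing $C$. The finitely many other components are dendrites, and they deform into a point of $C$. It remains to deform $P$.

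A component $V$ of $P\setminus C$ is open in $P$ and path-connected. All paths in $P$ from $V$ to $C$ first meet $C$ at the same point $c_V$. Indeed, if $c\neq c'$ were two such points, then $V\cup\{c,c'\}$ would contain an arc from $c$ to $c'$, and this arc would form a second simple closed curve with an arc of $C$.

Given $\epsilon>0$, uniform local path-connectedness of $P$ now provides $\delta>0$, independent of $V$, such that $d(x,c_V)<\epsilon$ whenever $x\in V$ and $d(x,C)<\delta$. This has two consequences. First, $\ov V=V\cup\{c_V\}$. Sending $P\setminus V$ to $c_V$ therefore retracts $P$ onto $\ov V$, so $\ov V$ is a Peano continuum, and hence a dendrite. Second, all but finitely many $V$ have diameter at most $2\epsilon$, since only finitely many meet the compact set $\{x\in P\mid d(x,C)\geq\delta\}$.

Keep $C$ fixed and strongly deformation retract each $\ov V$ onto $c_V$. This deformation is continuous, being a uniform limit of homotopies that move only finitely many $V$.
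\end{proof}

\begin{proof}[Proof of Theorem \ref{thmtc}]
Applying Lemma \ref{steplemma}(2) $n-1$ times in each variable gives
\[\tc(X)\geq 2n-2+\tau(W,W).\]
The three lower bounds follow, by Lemmas \ref{steplemma}(1) and \ref{twocurves}.

For the upper bounds, let $r\colon X\to X$ be a map with image $R$. Use the triangle inequality, and then Lemma \ref{distlemma}(1) with $\varphi=p_1$, $r\times r$ and $p_2$, to get
\begin{equation}\label{triangle}
\begin{aligned}
\tc(X)&\leq\D(p_1,rp_1)+\D(rp_1,rp_2)+\D(rp_2,p_2)\\
&\leq 2\,\D(\id,r)+\tau(R,R).
\end{aligned}
\end{equation}
For constant $r$, this reads $\tc(X)\leq 2\,\cat(X)$. By Theorem \ref{thmcat}, this settles the first and third cases and gives $\tc(X)\leq 2n$ in the second. The theorem as stated in \cite{BP} is now proved.

Finally, suppose that $C$ is the only simple closed curve in $W$, and let $r$ be a retraction of $X$ onto $C$ (Lemma \ref{curvelemma}). Lemmas \ref{onecurve} and \ref{distlemma}(1) give $\D_W(\id,r)\leq\D_C(\id,r)=0$, so $\D(\id,r)\leq n-1$ by \eqref{upper}. Also $\tau(C,C)\leq 1$: identify $C$ with $S^1$, use constant paths on the diagonal, and off the diagonal move counterclockwise from the first point to the second at constant speed. Hence \eqref{triangle} yields $\tc(X)\leq 2(n-1)+1=2n-1$.
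\end{proof}

We close by showing the filtration that the proof produces in a simple case.

\begin{example}
Let $X$ consist of a circle $C$ and a null sequence of disjoint circles, each attached to $C$ at one point, with the attaching points dense in $C$. This is the space of \cite[Example 5.9]{BP}, for which $n=2$ and $W=C$. Let $r$ collapse each attached circle to its attaching point. Then $\id\simeq r$ on $C$ and on $X\setminus C$. Let $\lambda(x,y)$ be the number of true statements among
\[x\notin C,\qquad r(x)\neq r(y),\qquad y\notin C.\]
The filtration behind \eqref{triangle} consists of the closed sets $\{\lambda\leq k\}$ for $0\leq k\leq 3$, and it realizes $\tc(X)=3$. On every stratum one travels from $x$ to $r(x)$, then along $C$ to $r(y)$, and then to $y$.
\end{example}

\begin{thebibliography}{99}

\bibitem{Borsuk} K. Borsuk, \emph{Theory of Retracts}, Monografie Matematyczne 44, PWN, Warsaw, 1967.

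\bibitem{BP} J. Brazas, P. Pave\v si\'c, \emph{Motion planning on one-dimensional Peano continua}, arXiv:2510.22901.

\bibitem{CM} G. Conner, M. Meilstrup, \emph{Deforestation of Peano continua and minimal deformation retracts}, Topology Appl. 159 (2012), 3253--3262.

\bibitem{Dugundji} J. Dugundji, \emph{An extension of Tietze's theorem}, Pacific J. Math. 1 (1951), 353--367.

\bibitem{Eda} K. Eda, \emph{Homotopy types of one-dimensional Peano continua}, Fund. Math. 209 (2010), 27--42.

\bibitem{Farber1} M. Farber, \emph{Topological complexity of motion planning}, Discrete Comput. Geom. 29 (2003), 211--221.

\bibitem{Farber2008} M. Farber, \emph{Invitation to Topological Robotics}, European Mathematical Society, Z\"urich, 2008.

\bibitem{Fox} R.H. Fox, \emph{On the Lusternik-Schnirelmann category}, Ann. of Math. 42 (1941), 333--370.

\bibitem{HW} W. Hurewicz, H. Wallman, \emph{Dimension Theory}, Princeton University Press, Princeton, 1941.

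\bibitem{Kuratowski} K. Kuratowski, \emph{Topology, Vol. II}, Academic Press, New York, 1968.

\bibitem{MM} E. Mac\'ias-Virg\'os, D. Mosquera-Lois, \emph{Homotopic distance between maps}, Math. Proc. Cambridge Philos. Soc. 172 (2022), 73--93; arXiv:1810.12591.

\bibitem{Meilstrup} M. Meilstrup, \emph{Classifying homotopy types of one-dimensional Peano continua}, Master's thesis, Brigham Young University, 2005.

\bibitem{Nadler} S.B. Nadler, Jr., \emph{Continuum Theory: An Introduction}, Marcel Dekker, New York, 1992.

\bibitem{Srinivasan} T. Srinivasan, \emph{On the Lusternik-Schnirelmann category of Peano continua}, Topology Appl. 160 (2013), 1742--1749; arXiv:1212.0899.

\end{thebibliography}

\end{document}
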